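\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}

\def\HH{{\cal H}}
\def\E{{\sf E}}
\def\Pr{{\sf P}}
\def\hom{\hbox{\rm hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\begin{document}

\title{Reflection positivity, twin nodes, and homomorphism functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Freedman, Lov\'asz and
Schrijver that a reflection positive graph parameter with
exponentially bounded rank connectivity counts homomorphisms into a
weighted graph. The tools are the diagonalization of commuting
symmetric matrices, the pigeonhole principle and the
Bolzano--Weierstrass theorem.
\end{abstract}

\section{Introduction}

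The number of $q$-colorings of a graph $G$, the number of its
independent sets and its Ising partition function all have the form
$\hom(G,H)$ for a fixed weighted graph $H$. Freedman, Lov\'asz and
Schrijver \cite{FLS} characterized the parameters of this form by two
properties of their connection matrices: these are positive
semidefinite, and their ranks grow at most exponentially.

The proof in \cite{FLS} (see also \cite[Theorem 5.54]{Lo}, and
\cite{LS1,LS2} for generalizations) builds a system of algebras of
partially labeled graphs, linked by projections that erase labels. It
follows the splitting of idempotents from one algebra to the next,
and shows that the idempotents resolving one of maximum degree have a
product structure. Lov\'asz and Szegedy \cite{LSz2} obtain a more
general theorem using graph limits and kernel operators. Schrijver
\cite{Sch1,Sch2} characterizes the case of unit node weights, under
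different hypotheses, using the Nullstellensatz.

None of this machinery is used here. For a normalized parameter $f$
whose $k$-th connection matrix has rank at most $q^k$, the proof has
three steps.

\smallskip

(a) The graphs on $n$ given nodes are the monomials in $\binom n2$
variables. Diagonalizing these variables gives a random array $X$,
with at most $q^n$ possible values, such that
\begin{equation}\label{MOMENT}
f(G)=\E\prod_{uv\in E(G)}X_{uv}.
\end{equation}

(b) By the pigeonhole principle, any node of a possible value of $X$
can be duplicated. With $d$ essentially different nodes, $k$
duplications give $d^k$ different arrays, and so $d\le q$.

\smallskip

(c) Thus $X$ is a blow-up of a random weighted graph on $q$ nodes. As
$n\to\infty$, its homomorphism numbers concentrate around the values
of $f$, and a limit point is the graph we want.

\smallskip

The main point is (b), which takes the place of the structure theory
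of idempotents. Its final count is modeled on the bound for degrees
of idempotents in \cite{FLS}, and its pigeonhole argument is the one
behind Poincar\'e recurrence. Its conclusion resembles the fact that
hereditary graph classes of exponential size have boundedly many twin
classes \cite{SZ,BBW}. Step (a) is the standard solution of a moment
problem of finite rank, and is the one piece of algebra that we keep
from \cite{FLS}. The idea of reading $f$ as the moments of a random
array, and the variance computation in (c), come from Lov\'asz and
Szegedy \cite{LSz1,LSz2}, whose work is the closest to ours.

No result of these papers is assumed: Section \ref{PROOF} contains
the whole proof. It finds $H$ by compactness, where \cite{FLS} reads
it off from an idempotent. In return, apart from multiplicativity, it
needs the hypotheses only for graphs with all nodes labeled (Section
\ref{EXT}).

\section{Homomorphism functions and connection matrices}

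\subsection{Weighted graphs}

Graphs are finite and loopless, and may have parallel edges. We write
$[n]=\{1,\dots,n\}$, $K_0$ for the graph without nodes, and $G\cup
G'$ for disjoint union. A {\it weighted graph} $H$ on $[d]$, where
$d\ge0$, consists of node weights $\alpha_i>0$ and a real symmetric
$d\times d$ matrix $(\beta_{ij})$. Its homomorphism function is
\begin{equation}\label{HOM}
f_H(G)=\hom(G,H)=\sum_{\phi:\,V(G)\to[d]}\ \prod_{u\in V(G)}
\alpha_{\phi(u)}\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}.
\end{equation}
It satisfies $f_H(K_0)=1$ and is {\it multiplicative}: $f_H(G\cup
G')=f_H(G)f_H(G')$.

\subsection{Connection matrices}

A {\it graph parameter} $f$ is a real function on isomorphism types
of graphs. In a {\it $k$-labeled graph}, $k$ distinct nodes carry the
labels $1,\dots,k$. Two such graphs are glued along equally labeled
nodes, keeping all edges, to form their product $G_1G_2$. The {\it
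connection matrix} $M(f,k)$ has the entries $f(G_1G_2)$, where $G_1$
and $G_2$ run through the $k$-labeled graphs. Its rank is denoted by
$r_f(k)$. If all these matrices are positive semidefinite, $f$ is
{\it reflection positive}.

\subsection{The characterization}

Both theorems below are from \cite{FLS}. The first is the easy
direction.

\begin{theorem}\label{EASY}
If $H$ has $d$ nodes, then $f_H$ is reflection positive and
$r_{f_H}(k)\le d^k$.
\end{theorem}

\begin{proof}
For $\psi:[k]\to[d]$, let $h_\psi(G)$ be the part of the sum
(\ref{HOM}) in which $\phi$ extends $\psi$, with the weights of the
labeled nodes left out. Then $f_H(G_1G_2)=\sum_\psi
\alpha_{\psi(1)}\cdots\alpha_{\psi(k)}h_\psi(G_1)h_\psi(G_2)$, so
$M(f_H,k)$ is a Gram matrix of vectors in dimension $d^k$.
\end{proof}

\begin{theorem}\label{MAIN}
Suppose that $f$ is reflection positive, $q$ is a positive integer,
and $r_f(k)\le q^k$ for all $k\ge0$. Then $f=f(K_0)\cdot f_H$ for a
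weighted graph $H$ with at most $q$ nodes. In particular, $f=f_H$ if
$f(K_0)=1$.
\end{theorem}

The normalization $f(K_0)=1$ is tacit in the statement in \cite{FLS}.
It is necessary for $f=f_H$, and it does not follow from the other
hypotheses, as the constant parameter $2$ shows.

\section{Examples}

These examples illustrate the three steps and are not needed in the
proof. The first two parameters are discussed in \cite{FLS}.

\begin{example}[Eulerian graphs]
Let $X_{uv}=s_us_v$ with independent uniform signs $s_u$. Then
(\ref{MOMENT}) is $1$ if all degrees of $G$ are even, and $0$
otherwise. Nodes of the same sign are interchangeable, and for large
$n$ each sign is likely to occur about $n/2$ times. So the target
graph has two nodes of weight $1/2$, with $\beta_{11}=\beta_{22}=1$
and $\beta_{12}=-1$.
\end{example}

\begin{example}[Independent edges]
Let the $X_{uv}$ be independent and uniform in $\{0,1\}$. Then
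$f(G)=2^{-m}$, where $m$ counts the adjacent pairs of nodes. Here $X$
takes $2^{\binom n2}$ values, which is too many for step (b).
\end{example}

\begin{example}[A mixture]
Let a fair coin decide whether all $X_{uv}$ are $1$ or all are $2$.
Then $f(G)=(1+2^{|E(G)|})/2$. All nodes are interchangeable, but $f$
is not multiplicative, and the concentration in step (c) fails.
\end{example}

\section{Proof of Theorem \ref{MAIN}}\label{PROOF}

\subsection{The random array}

We first normalize $f$. As $r_f(0)\le1$, we have $f(K_0)f(G\cup
G')=f(G)f(G')$. If $f(K_0)=0$, this gives $f=0$, and any $H$ will do.
Otherwise we divide $f$ by $f(K_0)$, which is positive, and $f$
becomes multiplicative.

The number $c=f(K_1)$ is on the diagonal of $M(f,1)$, so $c\ge0$. The
row of $M(f,n)$ indexed by the edgeless graph on $[n]$ has diagonal
entry $c^n$, and contains $f(G)$ for every graph $G$ on $[n]$. If
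$c=0$, this row vanishes for all $n\ge1$, and we take $H$ without
nodes. If $c>0$, we replace $f(G)$ by $c^{-|V(G)|}f(G)$. This scales
row and column $G$ of $M(f,k)$ by $c^{k/2-|V(G)|}$, and is undone by
multiplying the node weights of $H$ by $c$. So we may assume that $f$
is multiplicative and $f(K_0)=f(K_1)=1$. Isolated nodes then have no
effect on $f$.

An {\it array} $A$ on $[n]$ assigns a real number $A_{uv}=A_{vu}$ to
each pair of distinct nodes $u,v\in[n]$. For a graph $G$ on $[n]$,
put $A^G=\prod_{uv\in E(G)}A_{uv}$. For an injection
$\phi:[m]\to[n]$, let $A[\phi]$ be the array on $[m]$ with entries
$A_{\phi(u)\phi(v)}$.

\begin{claim}\label{ARRAY}
For every $n$ there is a random array $X_n$ on $[n]$, taking at most
$q^n$ values, such that $f(G)=\E(X_n^G)$ for all graphs $G$ on $[n]$.
\end{claim}

Identify a graph $G$ on $[n]$, with all nodes labeled, with the
monomial $\prod_{uv\in E(G)}x_{uv}$. Gluing becomes multiplication.
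Extend $f$ linearly to real polynomials, and set $\langle
p,p'\rangle=f(pp')$. The matrix of this form is a principal submatrix
of $M(f,n)$, so factoring out its kernel leaves a Euclidean space of
dimension $r\le q^n$. Since $\langle x_{uv}p,p'\rangle=\langle
p,x_{uv}p'\rangle$, the variables act on this space as commuting
self-adjoint operators. Take a common orthonormal eigenbasis
$e_1,\dots,e_r$, and define arrays $A_i$ by
$x_{uv}e_i=(A_i)_{uv}e_i$. Then
\[
f(G)=\langle G\cdot1,1\rangle=\sum_{i=1}^r\langle1,e_i\rangle^2A_i^G.
\]
The edgeless graph shows that the coefficients
$\langle1,e_i\rangle^2$ add up to $1$. Choose $i$ with these
probabilities and let $X_n=A_i$.

\begin{claim}\label{CONSISTENT}
For every injection $\phi:[m]\to[n]$, the arrays $X_n[\phi]$ and
$X_m$ have the same distribution.
\end{claim}

Indeed, a monomial $G$ has expectation $f(G)$ at both arrays, since
$f$ ignores isolated nodes and the names of nodes. Hence every
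polynomial has the same expectation at both. On the finite set of
their values, the indicator function of each point is a polynomial.

\subsection{Bounding the number of twin classes}

Call an array $A$ on $[n]$ {\it feasible} if $\Pr(X_n=A)>0$. Every
node of a feasible array can be duplicated:

\begin{claim}\label{COPY}
If $A$ is a feasible array on $[n]$ and $v\in[n]$, then $A$ extends
to a feasible array $A'$ on $[n+1]$ with $A'_{n+1,w}=A_{vw}$ for all
$w\in[n]\setminus\{v\}$.
\end{claim}

Let $\varepsilon=\Pr(X_n=A)$ and $N>n+1/\varepsilon$. For $n<j\le N$,
let $\phi_j:[n]\to[N]$ send $v$ to $j$ and fix the other nodes. By
Claim \ref{CONSISTENT}, each of the $N-n$ events $X_N[\phi_j]=A$ has
probability $\varepsilon$. These probabilities add up to more than
$1$, so there are a feasible array $B$ on $[N]$ and indices $i\ne j$
with $B[\phi_i]=B[\phi_j]=A$. Extend $\phi_i$ to $\psi:[n+1]\to[N]$
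by $\psi(n+1)=j$. Then $A'=B[\psi]$ is feasible by Claim
\ref{CONSISTENT}, it extends $A$, and $A'_{n+1,w}=B_{jw}=A_{vw}$ for
$w\in[n]\setminus\{v\}$.

\medskip

Nodes $u$ and $v$ are {\it twins} in $A$ if $A_{uw}=A_{vw}$ for all
$w\notin\{u,v\}$, that is, if interchanging $u$ and $v$ preserves
$A$. This is an equivalence relation, since
$(u\,w)=(u\,v)(v\,w)(u\,v)$ for distinct $u,v,w$.

\begin{claim}\label{TWINS}
A feasible array has at most $q$ twin classes.
\end{claim}

Let $A$ be feasible on $[n]$, with $d$ classes. If one extension $A'$
serves for both $u$ and $v$ in Claim \ref{COPY}, then
$A_{uw}=A'_{n+1,w}=A_{vw}$ for all $w\in[n]\setminus\{u,v\}$, so $u$
and $v$ are twins. Hence $A$ has at least $d$ feasible extensions to
$[n+1]$. Each of them again has at least $d$ classes, because
non-twins remain non-twins. Repeating this, we get at least $d^k$
feasible arrays on $[n+k]$. So $d^k\le q^{n+k}$ for all $k$, which
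forces $d\le q$.

\subsection{Finding the target graph}

We now allow nodes of weight $0$; deleting them at the end does not
change (\ref{HOM}). Choose $C\ge1$ so that the single entry of $X_2$
always lies in $[-C,C]$. By Claim \ref{CONSISTENT}, so do all entries
of all feasible arrays. Let $\HH$ be the compact set of weighted
graphs on $[q]$ with $\alpha_i\ge0$, $\sum_i\alpha_i=1$ and
$|\beta_{ij}|\le C$.

Given a feasible array $A$ on $[n]$, $n\ge1$, number its twin
classes, and let $\kappa(u)\in[q]$ be the number of the class of $u$.
Permutations within the classes preserve $A$, being products of
transpositions of twins. Hence $A_{uv}$ depends only on $\kappa(u)$
and $\kappa(v)$, and we can define $H(A)\in\HH$ by
\[
\alpha_i=|\kappa^{-1}(i)|/n,\qquad
\beta_{\kappa(u)\kappa(v)}=A_{uv}\quad(u\ne v),
\]
with any remaining $\beta_{ij}$ equal to $0$. Put $H_n=H(X_n)$.

\begin{claim}\label{LIMIT}
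For every graph $G$, we have
$\E\bigl[(\hom(G,H_n)-f(G))^2\bigr]\to0$ as $n\to\infty$.
\end{claim}

Let $V(G)=[m]$. By the choice of the node weights,
\[
\hom(G,H_n)=\frac1{n^m}\sum_{\phi:\,[m]\to[n]}\ \prod_{uv\in E(G)}
\beta_{\kappa(\phi(u))\kappa(\phi(v))}.
\]
For injective $\phi$ the product is $X_n[\phi]^G$, which has
expectation $f(G)$. The other maps form a fraction at most $\binom
m2/n$ of all maps, and their products have absolute value at most
$C^{|E(G)|}$. So $\E\,\hom(G,H_n)\to f(G)$. Applying this to $G\cup
G$, we also get
\[
\E\bigl[\hom(G,H_n)^2\bigr]=\E\,\hom(G\cup G,H_n)\to f(G\cup G)=f(G)^2.
\]
Expanding the square proves the Claim.

\medskip

Finally, list all graphs as $G_1,G_2,\dots$. For every $s\ge1$, Claim
\ref{LIMIT} shows that for large $n$ some value $H^{(s)}\in\HH$ of
$H_n$ satisfies
\[
\sum_{i=1}^s\bigl(\hom(G_i,H^{(s)})-f(G_i)\bigr)^2<\frac1s.
\]
A subsequence of $(H^{(s)})$ converges to some $H\in\HH$. Since
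(\ref{HOM}) is continuous in the weights, $\hom(G_i,H)=f(G_i)$ for
every $i$. This proves Theorem \ref{MAIN}.\hfill$\square$

\section{Extensions: flat connection matrices and graphs with loops}
\label{EXT}

The {\it flat} connection matrix is the submatrix of $M(f,k)$ indexed
by the graphs with no unlabeled nodes. Once multiplicativity was
established, the proof used only these submatrices. Beyond their
finiteness, their ranks entered only in Claim \ref{TWINS}, where
$q+1$ twin classes on $n$ nodes would force rank at least $(q+1)^k$
on $n+k$ nodes. So the same proof gives the following.

\begin{theorem}\label{FLAT}
Let $f$ be multiplicative with $f(K_0)=1$, and let $q$ be a positive
integer. If the flat connection matrices of $f$ are positive
semidefinite, and their ranks are finite and $o((q+1)^k)$ as
$k\to\infty$, then $f=f_H$ for a weighted graph $H$ with at most $q$
nodes.
\end{theorem}

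This may be compared with \cite[Theorem 3.8]{LSz2}, where positivity
of the flat matrices, multiplicativity and finiteness of $r_f(2)$
yield a target graph with random edge weights.

When $G$ may have loops, it is pointed out in \cite{FLS} that each
node $i$ of $H$ needs a further weight $\gamma_i$, used for the loops
of $G$. To prove this version, give the arrays diagonal entries
$A_{uu}$, and require twins to have equal diagonal entries. The array
built in Claim \ref{COPY} satisfies $A'_{n+1,n+1}=B_{jj}=A_{vv}$, so
Claim \ref{TWINS} still holds. We then set
$\gamma_{\kappa(u)}=A_{uu}$ in $H(A)$, and pass to the limit as
before.

\end{document}
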